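\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\newtheorem{algo}[dfn]{Algorithm}

\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{intromain}{Theorem~\ref{thm: main}}
\newtheorem*{introcrit}{Theorem~\ref{thm: criterion}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Area}{Area}

\title[Nontrivial Walls in All Degrees]{Nontrivial Walls in All Degrees of rank 2 Scattering Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine exactly which dilogarithm elements occur in the consistent scattering diagram generated by any number of incoming lines with primitive directions in the plane. Each degree defines a curve class on a rational surface. It occurs if and only if this class is an exceptional curve, a conic class multiplied by a power of two, or a nef class of positive square. This extends the description of the Badlands for two lines, and the description by Schur roots for acyclic quivers, to configurations whose quivers have oriented cycles. As consequences, we locate the Badlands of every such diagram, and we show that every primitive nef $\A^1$-class on a very general Looijenga pair contains an $\A^1$-curve. The proof constructs the required wall by following a shrinking convex polygon.
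\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $v_1,\dots,v_r$ be primitive vectors in $\Z^2$, with repetitions allowed. For $\gamma\in\Z_{\geq0}^r$, put $v(\gamma)=\sum_i\gamma_iv_i$. Place the dilogarithm element $\Psi[e_i]$ on the line $\R v_i$. There is a unique way to make this diagram consistent by adding rays \cite{KS06,GPS10}. In the result, each $\gamma$ with $v(\gamma)\neq0$ contributes a factor
\begin{equation}
\Psi[\gamma]^{u_\gamma}
\end{equation}
on the ray $\R_{\geq0}v(\gamma)$. The exponents $u_\gamma$ encode Gromov--Witten invariants of log Calabi--Yau surfaces and determine their mirrors \cite{GPS10,GHK15}. They are nonnegative, and this fact underlies the Laurent positivity of cluster algebras \cite{GHKK18}. We ask when they are nonzero.

The cluster scattering diagram of type $(\delta_1,\delta_2)$ is obtained from $\delta_1$ copies of $(1,0)$ and $\delta_2$ copies of $(0,1)$. Akagi \cite{Aka23} computed its exponents in lower degrees, and recalled the expectation that they are all positive in the cone called the {\em Badlands} (see \cite{GP10,Nak23}). This is now known by \cite{DM21,GL23}, and the wall functions have a combinatorial formula \cite{BLM25,BLMMR25}.

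More generally, consider the quiver with $\max(\det(v_i,v_j),0)$ arrows from $i$ to $j$. If the $v_i$ lie in a half-plane, this quiver is acyclic. Then the diagram is described by quiver moduli \cite{Rei10,Bri17,MR19}, and our question is answered by the theory of Schur roots \cite{Kac80,Sch92}.

If the $v_i$ do not lie in a half-plane, the quiver has oriented cycles, and this theory does not apply. Some diagrams of this kind have been analyzed through their special geometry, for example the one for the cubic surface \cite{GHKS22}. In physics, a necessary self-intersection inequality was derived in \cite{MNS98,DHIZ98}. As far as we know, no general necessary and sufficient condition has been proved.

\subsection{Main results and ideas}
Take a smooth projective toric surface whose fan contains the rays through $-v_1,\dots,-v_r$ and $v(\gamma)$. For each $i$, blow up a very general point on the divisor of $-v_i$. Let $Y$ be the resulting surface, and let $E_1,\dots,E_r$ be the exceptional curves. There is a unique class $\beta_\gamma\in\Pic(Y)$ with $\beta_\gamma\cdot E_i=\gamma_i$ which is orthogonal to the strict transforms of all toric divisors except that of $v(\gamma)$. Our main result is the following.

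\begin{intromain}
We have $u_\gamma>0$ if and only if one of the following holds.
\begin{itemize}
\item[\textup{(a)}] $\beta_\gamma$ is the class of a $(-1)$-curve. In this case, $u_\gamma=1$.
\item[\textup{(b)}] $\beta_\gamma=2^jF$, where $j\geq0$ and $F$ is the fiber class of a $\PP^1$-fibration. In this case, $u_\gamma=2^{1-j}$.
\item[\textup{(c)}] $\beta_\gamma$ is nef and $\beta_\gamma^2>0$.
\end{itemize}
\end{intromain}

These cases correspond to real, isotropic, and non-isotropic imaginary Schur roots. The difficult part is the nonvanishing in (c), which we reduce to an elementary criterion. Let $P_\gamma$ be the convex polygon whose counterclockwise boundary consists of the vectors $\gamma_iv_i$ and $-v(\gamma)$, sorted by direction. We say that $\gamma$ is {\em centered} if $P_\gamma$ has an interior point whose lattice distance from the side containing $\gamma_iv_i$ is at least $\gamma_i$, for every $i$ with $\gamma_i>0$.

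\begin{introcrit}
If $\gamma$ is centered, then $u_\gamma>0$.
\end{introcrit}

Here is the idea. We translate the incoming lines to general position, and we draw a large convex polygon with one vertex on each of them. One more vertex lies on the line where the wall of $\gamma$ is expected. Then we shrink the polygon. When two vertices collide, we replace their walls by certain walls produced in the collision. The centered condition survives every replacement, and it forces the last collision to produce the missing wall.

The replacement rule is essentially the rank 2 step of the Derksen--Weyman algorithm \cite{DW02}. The polygon decides the order of the steps, which in \cite{DW02} relies on acyclicity. Its motion resembles the tropical wave fronts of \cite{MSh23}. To reduce a nef class to a centered one, we use a decomposition of divisors of the kind found by Engel and Friedman \cite{EF21}.

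We give three applications. We locate the Badlands of every diagram as above (Corollary~\ref{cor: Badlands}). We prove the existence of $\A^1$-curves in all primitive nef $\A^1$-classes (Corollary~\ref{cor: curves}). Curves of this kind, obtained from two directions, were used in symplectic embedding problems \cite{MS24}. Finally, we describe the nonzero coefficients of the binomial expansion in \cite{Aka23} (Corollary~\ref{cor: coefficients}).

Theorem~\ref{thm: criterion} is proved for arbitrary nonzero vectors $v_i$. Theorem~\ref{thm: main} is proved only for primitive ones.

\subsection{The structure of the paper}
Section~\ref{sec: diagrams} fixes notation and collects known results. In Section~\ref{sec: collisions}, we study a single collision. In Section~\ref{sec: polygons}, we prove Theorem~\ref{thm: criterion}, and in Section~\ref{sec: pairs}, we prove Theorem~\ref{thm: main}. Section~\ref{sec: further} contains the applications.

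\section{Dilogarithm elements and scattering diagrams of rank 2}\label{sec: diagrams}
\subsection{Scattering diagrams}
Let $v_1,\dots,v_r$ be nonzero vectors in $\Z^2$, not necessarily primitive. Let $N=\Z^r$ with the standard basis $e_1,\dots,e_r$, and let $N^+=\Z_{\geq0}^r\setminus\{0\}$. We call elements of $N$ {\em classes}. Put
\begin{equation}
v(\alpha)=\sum_i\alpha_iv_i,\quad \deg\alpha=\sum_i\alpha_i,\quad \{\alpha,\alpha'\}=\det(v(\alpha),v(\alpha')).
\end{equation}
For a nonzero $w\in\Z^2$, let $\ind w$ be the greatest common divisor of its entries.

\begin{dfn}[Dilogarithm element]
Consider the Lie algebra over $\Q$ with the basis $X_\alpha$ $(\alpha\in N^+)$ and the bracket $[X_\alpha,X_{\alpha'}]=\{\alpha,\alpha'\}X_{\alpha+\alpha'}$. In the exponential group of its completion by degree, we define
\begin{equation}
\Psi[\alpha]=\exp\biggl(\sum_{j\geq1}\frac{(-1)^{j+1}}{j^2}X_{j\alpha}\biggr).
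\end{equation}
\end{dfn}

\begin{dfn}[Wall]
A {\em wall} consists of a class $\alpha\in N^+$ with $v(\alpha)\neq0$, an exponent $u\in\Q$, and a support in $\R^2$. The support is a line $x+\R v(\alpha)$ or a ray $x+\R_{\geq0}v(\alpha)$. The wall is {\em positive} if $u\ind v(\alpha)\in\Z_{>0}$.

A {\em scattering diagram} is a collection of walls which is finite in each degree. A path crossing a wall with velocity $\xi$ picks up $\Psi[\alpha]^{\pm u}$, where the sign is that of $\det(v(\alpha),\xi)$. Later factors are written on the left. The diagram is {\em consistent} if the product along every generic loop is trivial.
\end{dfn}

In the notation of \cite{GPS10,GHKK18}, this wall has the function $(1+t^\alpha z^{v(\alpha)})^{u\ind v(\alpha)}$. Each of our statements involves classes of bounded degree. We therefore discard walls of higher degree, and treat all diagrams as finite.

\begin{thm}[{\cite{KS06}, \cite[\S1]{GPS10}, \cite[Thm.~1.13, Prop.~C.13]{GHKK18}}]\label{thm: completion}
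Take $r$ positive walls supported on lines, with classes $e_1,\dots,e_r$ and exponents $\delta=(\delta_1,\dots,\delta_r)$.
\begin{itemize}
\item[\textup{(a)}] They can be completed to a consistent diagram by adding rays, uniquely up to equivalence.
\item[\textup{(b)}] The sum $u_\gamma(\delta)$ of the exponents of all walls of class $\gamma$ is independent of the positions of the lines.
\item[\textup{(c)}] All walls of the completion can be taken to be positive.
\end{itemize}
\end{thm}

We write $u_\gamma=u_\gamma(1,\dots,1)$. Uniqueness has two consequences. First, the walls whose classes do not involve $e_i$ form the completion of the remaining lines. Second, the rays starting at a point $x$ form the completion of the lines which extend the walls passing through $x$. By induction on the degree, the second property also reduces (c) to the case of concurrent lines.

\subsection{Two lines}
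\begin{prop}\label{prop: two lines}
Let $r=2$ and $d=|\{e_1,e_2\}|>0$. Put $q(a,b)=a^2+b^2-dab$.
\begin{itemize}
\item[\textup{(a)}] We have $u_{(1,k)}(\delta)=\delta_1\binom{d\delta_2}{k}$.
\item[\textup{(b)}] If $q(a,b)=1$, then $u_{(a,b)}=1$.
\item[\textup{(c)}] If $d=2$, then $u_{(k,k)}=2^{1-j}$ for $k=2^j$, and $u_{(k,k)}=0$ for the other $k$.
\item[\textup{(d)}] If $q(a,b)<0$, then $u_{(a,b)}>0$.
\end{itemize}
\end{prop}

All these statements are known. The substitution $X_\alpha\mapsto dX_\alpha$ identifies $d\,u_{(a,b)}(\delta)$ with the exponent in the cluster scattering diagram of type $(d\delta_1,d\delta_2)$. Then (a) is in \cite[\S8.4]{Aka23}. Statements (b) and (c) describe the walls of the $G$-fan and the limiting ray of type $A_1^{(1)}$ \cite{Nak23}. Statement (d) is the positivity in the Badlands of type $(d,d)$ \cite{DM21,GL23}.

We need (d) also for nonprimitive $(a,b)$, so we recall the reason. The ray functions are products of positive powers of $1+z^{v(\alpha)}$ and $(1-z^{v(\alpha)})^{-1}=\prod_j(1+z^{2^jv(\alpha)})$, given by the Donaldson--Thomas invariants of the $d$-Kronecker quiver. By \cite{MR19}, such an invariant is nonzero when a stable representation exists. This holds for $q<0$ by \cite{Kac80,Sch92}.

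\section{Collisions of walls}\label{sec: collisions}
\subsection{Strands}
Write the $i$th line as $\det(x,v_i)=c_i$, and extend $e_i\mapsto c_i$ to a linear map $c\colon N\to\R$. For $\alpha\in N$ with $v(\alpha)\neq0$, let
\begin{equation}
L_\alpha=\{x\in\R^2\mid\det(x,v(\alpha))=c(\alpha)\},
\end{equation}
oriented by $v(\alpha)$. The class of a ray is a sum of classes of walls through its starting point. Hence every wall of class $\alpha$ lies on $L_\alpha$.

For $x\in L_\alpha$, let $u_\alpha[x]$ be the sum of the exponents of the walls of class $\alpha$ containing $x$. By positivity, $u_\alpha[x]$ is nondecreasing along $L_\alpha$, and its final value is $u_\alpha(\delta)$.

\begin{lem}\label{lem: local}
Let $\alpha_1,\dots,\alpha_p\in N^+$ be distinct classes whose lines contain $x$, and let $\epsilon_j$ satisfy $\epsilon_j\ind v(\alpha_j)\in\Z_{>0}$. Suppose that $u_{\alpha_j}[y_j]\geq\epsilon_j$ at some point $y_j$ strictly before $x$, for each $j$. Let $u'_n(\epsilon)$ be the exponents associated with the vectors $v(\alpha_1),\dots,v(\alpha_p)$. Then
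\begin{equation}
u_{n_1\alpha_1+\dots+n_p\alpha_p}[x]\geq u'_n(\epsilon).
\end{equation}
\end{lem}
\begin{proof}
Split the walls passing through $x$ into the $p$ walls $(\alpha_j,\epsilon_j)$ and some further positive walls. Extend them to lines, give each line its own basis vector, and form the completion. Sending each basis vector to the original class gives the diagram near $x$. The walls involving only the first $p$ basis vectors have the exponents $u'_n(\epsilon)$, and all other walls contribute nonnegatively.
\end{proof}

\begin{dfn}[Strand]
We consider two kinds of {\em strands}, made of classes in $N^+$ on which $v$ does not vanish.
\begin{itemize}
\item A {\em real strand} is a pair $(\alpha,k)$ with a multiplicity $k\in\Z_{\geq1}$. Its {\em total class} is $\sigma=k\alpha$. It is {\em present} at $x$ if $u_\alpha[x]\geq1$.
\item A {\em thin strand} is a nonempty finite set of distinct proportional classes $\alpha_1,\dots,\alpha_p$. Its total class is $\sigma=\sum_j\alpha_j$. It is present at $x$ if $u_{\alpha_j}[x]>0$ for all $j$. If $p=1$, we call it the {\em simple strand} $\sigma$.
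\end{itemize}
A strand {\em arrives} at $x$ if it is present at a point of $L_\sigma$ strictly before $x$.
\end{dfn}

\begin{lem}\label{lem: absorb}
Suppose that a thin strand $\alpha_1,\dots,\alpha_p$ with total class $\theta$ arrives at $x$.
\begin{itemize}
\item[\textup{(a)}] If a thin strand with total class $\theta'$ arrives at $x$ and $\{\theta,\theta'\}\neq0$, then $u_{\theta+\theta'}[x]>0$.
\item[\textup{(b)}] If a real strand $(\alpha,k)$ arrives at $x$ and $k<d=|\{\theta,\alpha\}|$, then $u_{\theta+k\alpha}[x]>0$. For $p=1$, this also holds for $k=d$.
\end{itemize}
\end{lem}
\begin{proof}
When the thin strands are simple, both claims follow from Lemma~\ref{lem: local} and Proposition~\ref{prop: two lines}~(a). In general, by Lemma~\ref{lem: local}, we may regard the given classes as the basis vectors of independent lines. By Theorem~\ref{thm: completion}, it suffices to find one wall of the required class for one position of these lines.

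(a) Cross one line of each strand. This gives a ray whose direction lies in the open cone spanned by $v(\theta)$ and $v(\theta')$. Place a further line so that it crosses this ray, and apply the simple case. The new direction lies in the same open cone, so we can repeat this until all lines are used.

(b) Let $p\geq2$ and $d_j=|\{\alpha_j,\alpha\}|$, so that $\sum_jd_j=d$. Write $k=\sum_jk_j$ with $0\leq k_j\leq d_j$, where at most one $k_j$ differs from both $0$ and $d_j$. Since $0<k<d$, we may number the classes so that $k_1/d_1\neq k_2/d_2$ and $k_j\in\{0,d_j\}$ for $j\geq3$.

By the simple case, the class $\xi_j=\alpha_j+k_j\alpha$ is present on the ray starting at $L_{\alpha_j}\cap L_\alpha$. These rays point into the same open half-plane bounded by $L_\alpha$, and the direction of the $j$th one is determined by the ratio $k_j/d_j$. For $j\geq3$, the corresponding ratio of $\xi_1+\dots+\xi_{j-1}$ is strictly between $0$ and $1$. Thus $\xi_1+\dots+\xi_{j-1}$ and $\xi_j$ have different directions for every $j\geq2$. Inductively, place $L_{\alpha_j}$ so that their rays cross, and apply (a).
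\end{proof}

\subsection{The collision rule}
We recall the real roots of rank 2. Let $d=\{\alpha,\alpha'\}>0$, and define the Euler form on $\Z\alpha+\Z\alpha'$ by
\begin{equation}
\chi(a\alpha+b\alpha',a'\alpha+b'\alpha')=aa'+bb'-dab'.
\end{equation}
Then $\{\xi,\xi'\}=\chi(\xi',\xi)-\chi(\xi,\xi')$. For $d\geq2$, the positive real roots form the two sequences $\alpha,\ d\alpha+\alpha',\dots$ and $\alpha',\ \alpha+d\alpha',\dots$ with the recurrence $\xi_{n+1}=d\xi_n-\xi_{n-1}$. For $d=1$, they form the sequence $\alpha,\ \alpha+\alpha',\ \alpha'$. By induction, two consecutive roots can be named $\xi,\xi'$ so that
\begin{equation}\label{eq: consecutive}
\chi(\xi,\xi)=\chi(\xi',\xi')=1,\quad\chi(\xi',\xi)=0,\quad\chi(\xi,\xi')=d,\quad\{\xi,\xi'\}=-d.
\end{equation}
Each such pair is a basis of $\Z\alpha+\Z\alpha'$. The cones which these pairs span cover the part of the positive quadrant where $q>0$.

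\begin{dfn}[Collision rule]\label{dfn: rule}
Let $S,S'$ be strands with total classes $\sigma,\sigma'$, where $\{\sigma,\sigma'\}>0$. We define a list $S*S'$ of one or two strands. Real strands of multiplicity $0$ are omitted.
\begin{itemize}
\item[\textbf{1}.] If both strands are thin, $S*S'$ is the simple strand $\sigma+\sigma'$.
\item[\textbf{2}.] Let one of them be a thin strand $\alpha_1,\dots,\alpha_p$ and the other be $(\alpha,k)$. Put $d_j=|\{\alpha_j,\alpha\}|$ and $d=\sum_jd_j$.
\begin{itemize}
\item[\textbf{(i)}] If $k<d$, then $S*S'$ is the simple strand $\sigma+\sigma'$.
\item[\textbf{(ii)}] If $k\geq d$, replace each $\alpha_j$ with $\alpha_j+d_j\alpha$, replace $(\alpha,k)$ with $(\alpha,k-d)$, and interchange the two strands.
\end{itemize}
\item[\textbf{3}.] Let $S=(\alpha,a)$, $S'=(\alpha',b)$, and $d=\{\alpha,\alpha'\}$.
\begin{itemize}
\item[\textbf{(i)}] If $q(a,b)<0$, then $S*S'$ is the simple strand $\sigma+\sigma'$.
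\item[\textbf{(ii)}] If $q(a,b)=0$, then $d=2$ and $a=b$. In this case, $S*S'$ is the thin strand of the classes $2^j(\alpha+\alpha')$, where $2^j$ runs over the terms of the binary expansion of $a$.
\item[\textbf{(iii)}] If $q(a,b)>0$, write $\sigma+\sigma'=k\xi+k'\xi'$ with $k,k'\geq0$ and $\xi,\xi'$ as in (\ref{eq: consecutive}). Then $S*S'=((\xi,k),(\xi',k'))$.
\end{itemize}
\end{itemize}
\end{dfn}

\begin{dfn}[Admissibility]
For $m\in\R^2$, put $\langle m,\alpha\rangle=\det(m,v(\alpha))$. A real strand $(\alpha,k)$ is {\em $m$-admissible} if $\langle m,\alpha\rangle\geq k$. A thin strand with total class $\sigma$ is $m$-admissible if $\langle m,\sigma\rangle>0$. A pair $(S,S')$ is $m$-admissible if $S$ is $m$-admissible and $S'$ is $(m+v(\sigma))$-admissible.
\end{dfn}

Every $m$-admissible strand satisfies $\langle m,\sigma\rangle>0$. The following proposition is the local key to the proof.

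\begin{prop}\label{prop: collision}
In Definition~\ref{dfn: rule}, the following statements hold.
\begin{itemize}
\item[\textup{(a)}] If $S$ and $S'$ arrive at $x$, then the strands of $S*S'$ are present at $x$.
\item[\textup{(b)}] The total classes in $S*S'$ add up to $\sigma+\sigma'$. If there are two of them, $\tau$ and $\tau'$, then $\{\tau,\tau'\}<0$, and the sum of the multiplicities of the real strands has decreased.
\item[\textup{(c)}] Let $(S,S')$ be $m$-admissible, and put $h=\langle m,\sigma+\sigma'\rangle$. If $h>0$, then $S*S'$ is $m$-admissible. If $h=0$, it is a single thin strand. If $h<0$, it is a single simple strand.
\end{itemize}
\end{prop}
\begin{proof}
(a) Cases 1 and 2 follow from Lemma~\ref{lem: absorb}; in 2~(ii), apply it to each $\alpha_j$ separately. Case 3 follows from Lemma~\ref{lem: local} and Proposition~\ref{prop: two lines}.

(b) This is immediate. In 3~(iii), note that at least one of $\xi,\xi'$ differs from both $\alpha$ and $\alpha'$.

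(c) We first show that $S*S'$ is always $m$-admissible in 2~(ii) and 3~(iii).

In 2~(ii), let $\theta$ be the total class of the thin strand. Suppose that $S$ is thin. Then $\langle m,\theta\rangle>0$ and $\langle m,\alpha\rangle+d\geq k$. Hence $\langle m,\alpha\rangle\geq k-d$, and
\begin{equation}
\langle m+(k-d)v(\alpha),\theta+d\alpha\rangle=\langle m,\theta\rangle+d\bigl(\langle m,\alpha\rangle-(k-d)\bigr)>0.
\end{equation}
Suppose instead that $S'$ is thin. Then $\langle m,\alpha\rangle\geq k$ and $\langle m,\theta\rangle+kd>0$. Hence $\langle m,\theta+d\alpha\rangle>0$, and
\begin{equation}
\langle m+v(\theta+d\alpha),\alpha\rangle=\langle m,\alpha\rangle-d\geq k-d.
\end{equation}

In case 3, consider the linear function
\begin{equation}
g(\zeta)=\langle m,\zeta\rangle-\chi(\sigma+\sigma',\zeta).
\end{equation}
The admissibility of $(S,S')$ says exactly that $g(\alpha)\geq0$ and $g(\alpha')\geq0$. Thus $g\geq0$ on the positive quadrant. In 3~(iii), (\ref{eq: consecutive}) gives
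\begin{equation}
\langle m,\xi\rangle-k=g(\xi)\geq0,\qquad\langle m+kv(\xi),\xi'\rangle-k'=g(\xi')\geq0.
\end{equation}

So $S*S'$ is admissible in both cases. This forces $h>0$. It is clear for one strand, and for two strands we have
\begin{equation}
h=\langle m,\tau\rangle+\langle m+v(\tau),\tau'\rangle-\{\tau,\tau'\}>0.
\end{equation}
In the remaining cases, $S*S'$ is a single thin strand, which is admissible exactly when $h>0$. It can fail to be simple only in 3~(ii), where $h=g(\sigma+\sigma')\geq0$.
\end{proof}

\section{Shrinking polygons and the nonvanishing criterion}\label{sec: polygons}
\subsection{Centered classes and fronts}
Let $\gamma\in N^+$ with $v(\gamma)\neq0$, and let $P_\gamma$ be the polygon defined in the introduction. For $\gamma_i>0$ and $O\in\R^2$, put $h_i(O)=\det(p-O,v_i)$, where $p$ is any point on the side containing $\gamma_iv_i$. If $v_i$ is primitive, this is the lattice distance from $O$ to that side.

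\begin{dfn}[Centered class]
The class $\gamma$ is {\em centered} if there is a point $O$ in the interior of $P_\gamma$ such that $h_i(O)\geq\gamma_i$ whenever $\gamma_i>0$. The point $O$ need not be a lattice point.
\end{dfn}

\begin{thm}\label{thm: criterion}
Let $v_1,\dots,v_r$ be any nonzero vectors in $\Z^2$. If $\gamma$ is centered, then $u_\gamma>0$.
\end{thm}

Fix a centered class $\gamma$. Let $\delta=(1,\dots,1)$, and choose $c_1,\dots,c_r$ linearly independent over $\Q$. For any point $x$, the map $v$ is injective on the group $\{\alpha\in N\mid\det(x,v(\alpha))=c(\alpha)\}$. Hence
\begin{equation}\label{eq: generic}
\text{the lines of three linearly independent classes are never concurrent.}
\end{equation}

We use one formal strand to represent the wall which we want to find. A {\em closing strand} is a simple strand with a class $-\eta$, where $\eta\in N^+$ and $v(\eta)\neq0$. We never ask it to be present. The collision rule, admissibility, and Proposition~\ref{prop: collision}~(b), (c) involve only linear algebra, so they apply to it as well.

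\begin{dfn}[Front]
A {\em front} consists of strands $S_j$ with total classes $\sigma_j$, vectors $m_j\in\R^2$, and points $x_j\in L_{\sigma_j}$, indexed by $j\in\Z/n\Z$. Exactly one of the strands is closing, and we require the following conditions.
\begin{itemize}
\item[A.] We have $\sum_j\sigma_j=0$, and any $n-1$ of the $\sigma_j$ are linearly independent.
\item[B.] We have $m_j=m_{j-1}+v(\sigma_j)$, and $S_j$ is $m_{j-1}$-admissible. In particular, $H_j=\det(m_{j-1},m_j)>0$. The counterclockwise angles from $m_{j-1}$ to $m_j$ add up to $2\pi$.
\item[C.] We have $x_{j+1}-x_j=\ell_jm_j$, where either $\ell_j>0$, or $\ell_j=0$ and $\{\sigma_j,\sigma_{j+1}\}<0$.
\item[D.] Every strand $S_j$ other than the closing one is present at $x_j$.
\item[E.] Let $S_j=-\eta$ be the closing strand. If the simple strand $\eta$ arrives at $x_j$, then $u_\gamma>0$.
\end{itemize}
\end{dfn}

By B, we have $n\geq3$. The points $x_j$ are the vertices of a convex polygon. We move them by
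\begin{equation}
x_j(t)=x_j+t\,\frac{v(\sigma_j)}{H_j}.
\end{equation}
Since $\langle m_j,\sigma_j\rangle=H_j$ and $\langle m_j,\sigma_{j+1}\rangle=H_{j+1}$, the vector $x_{j+1}(t)-x_j(t)$ remains a multiple $\ell_j(t)m_j$ of $m_j$. Taking the determinant with $v(\sigma_j)$, we obtain
\begin{equation}\label{eq: length}
\ell_j(t)=\ell_j-t\,\frac{\{\sigma_j,\sigma_{j+1}\}}{H_jH_{j+1}}.
\end{equation}

\begin{lem}\label{lem: initial}
There exists a front.
\end{lem}
\begin{proof}
Take the real strands $(e_i,\gamma_i)$ with $\gamma_i>0$ and the closing strand $-\gamma$. They satisfy A. Arrange them counterclockwise by the direction of $v(\sigma)$. Among strands of the same direction, let $c(\sigma)/\ind v(\sigma)$ increase. These numbers are distinct, because $P_\gamma$ has an interior point and so any two of the classes are linearly independent.

Let $p_j$ be the corresponding subdivision points of the boundary of $P_\gamma$, and put $m_j=p_j-O$. Then B follows from the centered condition.

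Choose numbers $s_j$ with $s_j-s_{j-1}=c(\sigma_j)$, and define $x_j$ by $\det(x_j,m_{j-1})=s_{j-1}$ and $\det(x_j,m_j)=s_j$. Then $x_j\in L_{\sigma_j}$, and $x_{j+1}-x_j=\ell_jm_j$ for some $\ell_j\in\R$. If $v(\sigma_j)$ and $v(\sigma_{j+1})$ have the same direction, our ordering gives $\ell_j>0$. Otherwise, $\{\sigma_j,\sigma_{j+1}\}>0$. Thus C holds after replacing $x_j$ with $x_j(t)$ for $t\ll0$. Conditions D and E are trivial.
\end{proof}

\subsection{The algorithm}
Given a front, choose $m_j$ to be a vertex of the convex hull of the $m_i$. We have
\begin{equation}
\{\sigma_j,\sigma_{j+1}\}=H_j+H_{j+1}-\det(m_{j-1},m_{j+1}).
\end{equation}
If this number were nonpositive, $m_j$ would lie in the triangle with vertices $0,m_{j-1},m_{j+1}$. This is impossible, since $0$ is interior to the convex hull. Hence some $\ell_j(t)$ decreases. Let $t_0>0$ be the first positive time at which some $\ell_j(t)$ vanishes.

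\begin{algo}\label{algo}
Start with a front.
\begin{itemize}
\item[\textbf{Step 1}.] Move the vertices to $x_j(t_0)$. We say that $S_j$ and $S_{j+1}$ {\em collide} if $\ell_j(t_0)=0$.
\item[\textbf{Step 2}.] If $\det(m_{j-1},m_{j+1})\leq0$ for some colliding pair $(S_j,S_{j+1})$, stop.
\item[\textbf{Step 3}.] Otherwise, replace every colliding pair with $S_j*S_{j+1}$, and put the new vertices at the collision point. Keep $m_{j-1}$ and $m_{j+1}$, and determine the vector between them, if any, by B. If the pair contains the closing strand, the new thin strand is the closing one. Return to Step~1.
\end{itemize}
\end{algo}

We record the situation after Step~1.
\begin{itemize}
\item[(1)] Every colliding pair satisfies $\{\sigma_j,\sigma_{j+1}\}>0$, by C and (\ref{eq: length}).
\item[(2)] Every strand other than the closing one arrives at its new vertex, since $t_0>0$.
\item[(3)] The vertex $x$ of the closing strand $-\eta$ has moved backward along $L_\eta$. Hence, by E, the inequality $u_\eta[x]>0$ implies $u_\gamma>0$.
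\item[(4)] If $n\geq4$, no three vertices coincide, by A and (\ref{eq: generic}). Thus the colliding pairs are disjoint.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm: criterion}}
By Lemma~\ref{lem: initial}, it suffices to prove the following two claims.

\medskip\noindent
\textbf{Claim~1.} Step~3 produces a front, and Algorithm~\ref{algo} stops after finitely many steps.

\noindent
\textbf{Claim~2.} If Algorithm~\ref{algo} stops, then $u_\gamma>0$.

\begin{proof}[Proof of Claim~1]
If $n=3$, then $\det(m_{j-1},m_{j+1})=-H_{j+2}<0$, and the algorithm stops. So $n\geq4$ in Step~3, and the colliding pairs are disjoint.

Conditions A and C for the new data follow from Proposition~\ref{prop: collision}~(b). Since
\[
\langle m_{j-1},\sigma_j+\sigma_{j+1}\rangle=\det(m_{j-1},m_{j+1})>0,
\]
the new strands are admissible by Proposition~\ref{prop: collision}~(c). The total angle from $m_{j-1}$ to $m_{j+1}$ lies in $(0,2\pi)$ both before and after the replacement, so it is unchanged. This proves B.

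Condition D follows from (2) and Proposition~\ref{prop: collision}~(a). A real strand which remains after a collision with the closing strand keeps its class $\alpha$, so it is still present.

If the closing strand does not collide, E follows from (3). Suppose that $-\eta$ collides with a strand $S$ at $x$, and let $-\eta'$ be the new closing strand. It is again simple, and $\eta'\in N^+$ because it is the sum of the other total classes. If $S$ is thin with total class $\theta$, then $\eta=\eta'+\theta$ and $\{\eta',\theta\}\neq0$. If $S=(\alpha,k)$, then
\begin{equation}
\eta=\eta'+\min(k,d)\,\alpha,\qquad d=|\{\eta,\alpha\}|=|\{\eta',\alpha\}|.
\end{equation}
In both cases, if $\eta'$ arrives at $x$, then $u_\eta[x]>0$ by (2) and Lemma~\ref{lem: absorb}. Now (3) gives $u_\gamma>0$. This proves E.

Finally, by Proposition~\ref{prop: collision}~(b), Step~3 either decreases $n$, or preserves $n$ and decreases the sum of the multiplicities of the real strands. So it is performed only finitely many times.
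\end{proof}

\begin{proof}[Proof of Claim~2]
We write $\ell_j$ for $\ell_j(t_0)$. These numbers are nonnegative and satisfy $\sum_j\ell_jm_j=0$.

Suppose that $n=3$. One $\ell_j$ vanishes, and the $m_j$ are pairwise independent. Hence all $\ell_j$ vanish, and the three vertices are a single point $x$. Let $S_0=-\eta$ be the closing strand. Then $\eta=\sigma_1+\sigma_2$ and $\langle m_0,\eta\rangle=-H_0<0$. By Proposition~\ref{prop: collision}~(a) and (c), the simple strand $\eta$ is present at $x$. Thus $u_\gamma>0$ by (3).

Suppose that $n\geq4$. Let $\ell_j=0$ and $\det(m_{j-1},m_{j+1})\leq0$. The vectors $m_i$ with $i\neq j$ lie in a sector of angle at most $\pi$ bounded by $m_{j+1}$ and $m_{j-1}$. So $\ell_i=0$ for all $i\neq j\pm1$. By (4), it follows that $n=4$ and $\ell_{j\pm1}>0$, and therefore $m_{j+1}$ and $m_{j-1}$ have opposite directions.

We may thus number the strands so that $S_1,S_2$ collide at a point $x$, while $S_3,S_4$ collide at another point $x'$ and include the closing strand $-\eta$. The vectors $m_0$ and $m_2$ have opposite directions. Put $\theta=\sigma_1+\sigma_2$. Since $\langle m_0,\theta\rangle=0$, Proposition~\ref{prop: collision} shows that $S_1*S_2$ is a thin strand with total class $\theta$ which is present at $x$. Both $v(\theta)=m_2-m_0$ and $x'-x$ are positive multiples of $m_2$. Hence this strand arrives at $x'$.

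Let $S$ be the one of $S_3,S_4$ which is not closing, and let $\sigma$ be its total class. Then $\eta=\theta+\sigma$. Admissibility of $S$ is unchanged by adding $v(\sigma)$ to the vector, so $S$ is $m$-admissible for $m=m_2$ or $m=m_0$. In either case, $v(\theta)=\lambda m$ with $|\lambda|>1$. Hence $\{\theta,\sigma\}\neq0$. Moreover, if $S=(\alpha,k)$ is real, then
\begin{equation}
|\{\theta,\alpha\}|>\langle m,\alpha\rangle\geq k.
\end{equation}
Lemma~\ref{lem: absorb} gives $u_\eta[x']>0$, and (3) gives $u_\gamma>0$.
\end{proof}

\section{Looijenga pairs and the classification of walls}\label{sec: pairs}
\subsection{Curve classes}
We follow \cite{GHK15}, and work over $\mathbb{C}$.

\begin{dfn}[Looijenga pair]
A {\em Looijenga pair} $(Y,D)$ is a smooth projective rational surface $Y$ with a singular nodal anticanonical divisor $D=\sum_jD_j$. We use the following terms.
\begin{itemize}
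\item A {\em toric blow-up} is a sequence of blow-ups at nodes of the boundary. We identify classes with their pull-backs.
\item An {\em interior exceptional curve} is a $(-1)$-curve not contained in $D$.
\item A {\em toric model} is a contraction of disjoint interior exceptional curves to a toric pair.
\item The pair is {\em generic} if no smooth rational $(-2)$-curve is disjoint from $D$.
\item An {\em $\A^1$-class} is a class $\beta\in\Pic(Y)$ which has positive intersection with one component of $D$ and is orthogonal to the others.
\end{itemize}
\end{dfn}

By adjunction, every irreducible curve of negative square on a generic pair is a component of $D$ or an interior exceptional curve. Genericity is preserved by toric blow-ups and by contractions of $(-1)$-curves.

Every pair has a toric model after a toric blow-up \cite[Prop.~1.3]{GHK15}. We can require this model to contract any given disjoint interior exceptional curves, by contracting them first.

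Consider a toric model $\pi\colon Y\to\bar Y$ with exceptional curves $E_1,\dots,E_r$. Let $\rho_j$ be the primitive generator of the ray of $D_j$. If $E_i$ meets $D_{j(i)}$, put $v_i=-\rho_{j(i)}$. Let $\beta$ be an $\A^1$-class with $\beta\cdot D_0=w>0$, and put $\gamma_i=\beta\cdot E_i$. The balancing condition for $\pi_*\beta$ says that $v(\gamma)=w\rho_0$. Conversely, every $\gamma\in N$ with $v(\gamma)=w\rho_0$ comes from a unique such class $\beta_\gamma$. For $\gamma\in N^+$, the class $\pi_*\beta_\gamma$ is nef, and its polygon is $P_\gamma$ rotated by a right angle. In particular,
\begin{equation}\label{eq: square}
\beta_\gamma^2=2\Area(P_\gamma)-\sum_i\gamma_i^2.
\end{equation}
The surface $Y$ of the introduction is a generic pair with a toric model of this form.

Each $\A^1$-class has a genus zero relative Gromov--Witten invariant $N_\beta$ \cite[\S3.1]{GHK15}. It is unchanged by toric blow-ups, and it vanishes unless $\beta$ is effective. Define $u_\beta\in\Q$ recursively by
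\begin{equation}\label{eq: multiple cover}
N_\beta=\sum_{k\mid\beta}\frac{(-1)^{k+1}}{k^2}\,u_{\beta/k}.
\end{equation}
These numbers do not refer to a toric model. The following theorem compares the canonical scattering diagram with the diagram of Section~\ref{sec: diagrams}, written in terms of exponents.

\begin{thm}[{\cite[Thm.~5.4]{GPS10}, \cite[Thm.~3.25]{GHK15}}]\label{thm: GPS}
Fix a toric model. Let $\beta$ be an $\A^1$-class, and put $\gamma=(\beta\cdot E_i)_i$. If $\gamma\in N^+$, then $u_\beta=u_\gamma$. If $\beta=E_i$, then $u_\beta=1$. In all other cases, $u_\beta=0$.
\end{thm}

So we may compute $u_\gamma$ in any toric model. Our next task is to find one in which the class is centered.

\subsection{Decomposition of nef classes}
We call the fiber class $F$ of a $\PP^1$-fibration $Y\to\PP^1$ a {\em conic class}. If $\beta$ is nef, $\beta^2=0$, and $\beta\cdot D>0$, then $\beta$ is a multiple of a conic class. Indeed, Riemann--Roch gives $h^0(\beta)\geq2$. The moving part is proportional to $\beta$ by the Hodge index theorem, and its fibers are rational by adjunction.

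The following lemma is of the same kind as a decomposition used in \cite{EF21}. We prove the form which we need.

\begin{lem}\label{lem: decomposition}
Let $(Y,D)$ be generic, and let $\beta\in\Pic(Y)$ be nef with $\beta^2>0$. After a toric blow-up, we have
\begin{equation}\label{eq: decomposition}
\beta=\sum_ja_jD_j+\sum_ib_iE_i\qquad(a_j\in\Q_{>0},\ b_i\in\Q_{\geq0}),
\end{equation}
where $j$ runs over all boundary components, and the $E_i$ are disjoint interior exceptional curves.
\end{lem}
\begin{proof}
First, a conic class has such an expression with $a_j\geq0$. Blow up a node of $D$, and take the fiber containing the new boundary component. Its other components are boundary components or interior exceptional curves. The latter are disjoint, since two intersecting $(-1)$-curves would form a whole fiber.

We use induction on the Picard rank and, for fixed $Y$, on the degree of $\beta$ with respect to an ample divisor. Positivity of all $a_j$ is preserved by toric blow-ups. If $Y=\PP^2$, then $\beta$ is a positive multiple of $D$.

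Suppose that $\beta\cdot C=0$ for a $(-1)$-curve $C$. Contract $C$, apply the induction hypothesis, and pull back to a common toric blow-up. If $C\subset D$, nothing more is needed. If $C$ is interior, the pull-back adds a positive multiple of $C$. No $E_i$ passes through the image of $C$, since its strict transform would be a $(-2)$-curve disjoint from $D$. Thus we obtain (\ref{eq: decomposition}).

Now assume that $\beta\cdot C\geq1$ for every $(-1)$-curve $C$. Suppose that the Picard rank is at least $3$. By the cone theorem, the closed cone of curves is generated by $(-1)$-curves and $K_Y$-nonnegative classes. Hence $\beta'=\beta+K_Y=\beta-D$ is nef, and it has smaller degree. If $\beta'\neq0$ and $\beta'^2=0$, then $\beta'\cdot D=\beta'\cdot\beta>0$ by the Hodge index theorem. So $\beta'$ is zero, a multiple of a conic class, or of positive square. In each case it has an expression with $a_j\geq0$, and we add $D$.

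It remains to treat a Hirzebruch surface $\mathbb{F}_n$, with minimal section $Z$. We have $\beta\cdot Z>0$ if $n\leq1$, and $D\cdot Z\leq0$ if $n\geq2$. Hence the largest $t$ for which $\beta-tD$ is nef is a positive rational number. Then $\beta-tD$ is a nonnegative multiple of a conic class or, for $n=1$, of the pull-back of a line in $\PP^2$. Both classes have been treated above, and we add $tD$.
\end{proof}

\subsection{The main theorem}
By Theorem~\ref{thm: GPS}, the statement in the introduction is the case $\beta=\beta_\gamma$ of the following one.

\begin{thm}\label{thm: main}
Let $\beta$ be an $\A^1$-class on a generic Looijenga pair. Then $u_\beta>0$ in the following three cases, and $u_\beta=0$ otherwise.
\begin{itemize}
\item[\textup{(a)}] $\beta$ is the class of an interior exceptional curve. In this case, $u_\beta=1$.
\item[\textup{(b)}] $\beta=2^jF$ for a conic class $F$ and $j\geq0$. In this case, $u_\beta=2^{1-j}$.
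\item[\textup{(c)}] $\beta$ is nef and $\beta^2>0$.
\end{itemize}
\end{thm}
\begin{proof}
{\em Classes which are not nef.} If $\beta$ is an interior exceptional curve, choose a toric model contracting it. Then $u_\beta=1$ by Theorem~\ref{thm: GPS}.

Conversely, suppose that $u_\beta\neq0$ and $\beta$ is not nef. By (\ref{eq: multiple cover}), some $N_{\beta/k}$ is nonzero, so $\beta$ is effective. Hence $\beta\cdot E<0$ for an irreducible curve $E$ of negative square. As $\beta$ is an $\A^1$-class, $E$ is not contained in $D$, so it is an interior exceptional curve. Apply Theorem~\ref{thm: GPS} to a toric model contracting $E$. Since $\gamma$ has a negative entry, we obtain $\beta=E$.

{\em Nef classes of square zero.} We have $\beta=kF$ for a conic class $F$. After a toric blow-up, $D$ has $n\geq3$ components. All but one of them are orthogonal to $F$. These form a connected chain, so they lie in one fiber.

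Contract the interior components of that fiber. Every other reducible fiber consists of two interior exceptional curves, and we contract one of them. The resulting surface has Picard rank $n$. A pair with $n$ boundary components and a toric model with $r$ exceptional curves has Picard rank $n-2+r$, and toric blow-ups increase $n$ and the rank equally. So any toric model of the resulting pair has exactly two exceptional curves.

We thus obtain a toric model of $Y$ in which $F$ has at most two nonzero entries $a,b\geq0$. By (\ref{eq: square}), we have $dab-a^2-b^2=0$, where $d=|\det(v_1,v_2)|$. Hence $d=2$ and $a=b$. Since $F$ is primitive, $a=b=1$. Proposition~\ref{prop: two lines}~(c) now gives $u_{kF}$ for every $k$.

{\em Nef classes of positive square.} Write $\beta$ as in (\ref{eq: decomposition}). After a further toric blow-up, extend the $E_i$ to the exceptional curves of a toric model $\pi$, with $b_i=0$ for the new curves. The polygon of $\pi_*\beta=\sum_ja_j\pi(D_j)$ contains the origin in its interior, at lattice distance $a_j$ from the side corresponding to $D_j$. Moreover,
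\begin{equation}
0\leq\gamma_i=\beta\cdot E_i=a_{j(i)}-b_i\leq a_{j(i)}.
\end{equation}
Thus $\gamma$ is centered. By Theorems~\ref{thm: GPS} and~\ref{thm: criterion}, we have $u_\beta=u_\gamma>0$.
\end{proof}

\section{Further results and examples}\label{sec: further}
\subsection{The Badlands}
Let $v_1,\dots,v_r$ and $\rho$ be primitive. We say that $\rho$ lies in the {\em Badlands} if there is $\gamma\in N^+$ such that $v(\gamma)\in\Z_{>0}\rho$ and $u_{k\gamma}>0$ for all $k\geq1$. Let $(Y,D)$ be the pair constructed from the $v_i$ and a fan containing $\rho$. Let $D_\rho$ be the boundary component of $\rho$.

\begin{cor}\label{cor: Badlands}
The direction $\rho$ lies in the Badlands if and only if the intersection matrix of $D-D_\rho$ is negative definite. In particular, if the intersection matrix of $D$ is negative semidefinite, then every rational direction lies in the Badlands.
\end{cor}
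\begin{proof}
By Theorem~\ref{thm: main}, $\rho$ lies in the Badlands exactly when there is a nef $\A^1$-class of positive square meeting $D_\rho$. Distinct curves orthogonal to such a class have a negative definite intersection matrix.

Conversely, suppose that $D-D_\rho$ is negative definite, and let $A$ be ample. There are $c_j\in\Q_{>0}$ such that $\beta=A+\sum_{j\neq\rho}c_jD_j$ is orthogonal to all $D_j$ with $j\neq\rho$. This class is nef, $\beta\cdot D_\rho>0$, and $\beta^2=\beta\cdot A>0$. We take an integral multiple of it.

For the last claim, negative semidefiniteness of $D$ is preserved by toric blow-ups, so it is independent of the fan. Since $D$ is connected, it implies that every proper subconfiguration is negative definite.
\end{proof}

\begin{ex}
Take $\delta_1,\delta_2,\delta_3\geq3$ copies of $(1,0)$, $(0,1)$, and $(-1,-1)$. Then $D$ is a toric blow-up of a triangle with self-intersections $1-\delta_i\leq-2$. Hence every rational ray in the plane carries infinitely many dilogarithm elements.
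\end{ex}

\begin{ex}
Let $v_1=(1,1)$, $v_2=(-2,1)$, and $v_3=(1,-2)$. The quiver is an oriented triangle with triple arrows. Consider $\gamma=(k+l,k,k)$ with $k,l\geq1$. Then $v(\gamma)=lv_1$, and $P_\gamma$ is a trapezoid of lattice height $3k$. By (\ref{eq: square}), we have $\beta_\gamma^2=l(4k-l)$.

We have $h_1+h_2+h_3=3(k+l)$. If $l<2k$, the point with $(h_1,h_2,h_3)=(k+l,k,k+2l)$ is interior. So $\gamma$ is centered, and $u_\gamma>0$.

On the other hand, $\beta_{e_1}$ is an interior exceptional curve, and $\beta_\gamma\cdot\beta_{e_1}=2k-l$. If $l>2k$, then $\beta_\gamma$ is neither nef nor exceptional, so $u_\gamma=0$. In particular, for $2k<l<4k$, the wall is absent although $\beta_\gamma^2>0$. Thus the self-intersection inequality alone is not sufficient.
\end{ex}

\subsection{Existence of $\A^1$-curves}
An {\em $\A^1$-curve} is an irreducible curve $C\subset Y$ such that the normalization of $C\setminus D$ is $\A^1$. Let $D^\perp\subset\Pic(Y)$ be the orthogonal complement of the boundary components. We call the pair {\em very general} if the restriction map $D^\perp\to\Pic(D)$ is injective. Such a pair is generic.

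\begin{cor}\label{cor: curves}
On a very general Looijenga pair, every primitive nef $\A^1$-class is the class of an $\A^1$-curve.
\end{cor}
\begin{proof}
Let $\beta$ be such a class, with $\beta\cdot D_0=w>0$. After a toric blow-up, we may assume that $D$ has at least three components. By Theorem~\ref{thm: main}, $N_\beta=u_\beta>0$. Hence there is a genus zero stable map of class $\beta$ to the complement of $D-D_0$, relative to $D_0$ and with a single contact point \cite[\S3.1]{GHK15}. The preimage of $D_0$ under its projection to $Y$ is connected, and it maps to one smooth point $p$ of $D$.

Let $C$ be a component of the image, and put $w_C=C\cdot D$. The class $wC-w_C\beta$ lies in $D^\perp$ and restricts trivially to $D$, so it is zero. Since $\beta$ is primitive, $C$ has class $\beta$, and exactly one component of the domain maps onto it, birationally. The dual graph of the domain is a tree, so this component meets the preimage of $D_0$ in only one point.
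\end{proof}

\subsection{Properties of coefficients}
Let $u_{(a,b)}(m,n)$ be the exponent in the cluster scattering diagram of type $(m,n)$. For $a,b\geq1$, Akagi \cite{Aka23} proved that
\begin{equation}
\gcd(a,b)\,u_{(a,b)}(m,n)=\sum_{1\leq i\leq a,\ 1\leq j\leq b}\alpha_{(a,b)}(i,j)\binom{m}{i}\binom{n}{j}
\end{equation}
with nonnegative integer coefficients, and left open the lower bound for the indices of the nonzero terms. Only two directions occur here, so quiver methods also apply, but our criterion gives a short answer.

\begin{cor}\label{cor: coefficients}
Let $1\leq i\leq a$ and $1\leq j\leq b$. Take $i$ copies of $(1,0)$ and $j$ copies of $(0,1)$. Then $\alpha_{(a,b)}(i,j)>0$ if and only if there is $\gamma\in\Z_{>0}^{i+j}$ with $v(\gamma)=(a,b)$ such that $\beta_\gamma$ belongs to one of the three cases of Theorem~\ref{thm: main}. In particular,
\begin{equation}
\begin{aligned}
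\alpha_{(a,b)}(i,j)>0&\quad\text{if}\quad a\lceil a/i\rceil+b\lceil b/j\rceil<ab,\\
\alpha_{(a,b)}(i,j)=0&\quad\text{if}\quad a^2/i+b^2/j>ab+1.
\end{aligned}
\end{equation}
\end{cor}
\begin{proof}
Split the two incoming lines into $m$ and $n$ lines of exponent $1$, and sort the classes by their supports. This shows that $\alpha_{(a,b)}(i,j)/\gcd(a,b)$ is the sum of $u_\gamma$ over all $\gamma\in\Z_{>0}^{i+j}$ with $v(\gamma)=(a,b)$. The first claim follows.

The polygon $P_\gamma$ has the vertices $(0,0)$, $(a,0)$, and $(a,b)$. If the first inequality holds, the point $O=(a-\lceil b/j\rceil,\lceil a/i\rceil)$ is interior. So the class obtained by distributing $a$ and $b$ as evenly as possible is centered. If the second inequality holds, (\ref{eq: square}) gives $\beta_\gamma^2<-1$ for every $\gamma$.
\end{proof}

\begin{thebibliography}{BLMMR25}
\bibitem[Aka23]{Aka23} R.~Akagi, {\em Explicit forms in lower degrees of rank 2 cluster scattering diagrams}, arXiv:2309.15470.
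\bibitem[BLM25]{BLM25} A.~Burcroff, K.~Lee, and L.~Mou, {\em Positivity of generalized cluster scattering diagrams}, arXiv:2503.03719.
\bibitem[BLMMR25]{BLMMR25} A.~Burcroff, K.~Lee, L.~Mou, G.~Musiker, and M.~Reineke, {\em Cluster scattering diagrams via quiver moduli and tight gradings}, arXiv:2511.14672.
\bibitem[Bri17]{Bri17} T.~Bridgeland, {\em Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017).
\bibitem[DHIZ98]{DHIZ98} O.~DeWolfe, T.~Hauer, A.~Iqbal, and B.~Zwiebach, {\em Constraints on the BPS spectrum of $N=2$, $D=4$ theories with A-D-E flavor symmetry}, Nuclear Phys. B 534 (1998).
\bibitem[DM21]{DM21} B.~Davison and T.~Mandel, {\em Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).
\bibitem[DW02]{DW02} H.~Derksen and J.~Weyman, {\em On the canonical decomposition of quiver representations}, Compositio Math. 133 (2002).
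\bibitem[EF21]{EF21} P.~Engel and R.~Friedman, {\em Smoothings and rational double point adjacencies for cusp singularities}, J. Differential Geom. 118 (2021).
\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking, and S.~Keel, {\em Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015).
\bibitem[GHKK18]{GHKK18} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, {\em Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem[GHKS22]{GHKS22} M.~Gross, P.~Hacking, S.~Keel, and B.~Siebert, {\em The mirror of the cubic surface}, in Recent developments in algebraic geometry, Cambridge Univ. Press, 2022.
\bibitem[GL23]{GL23} T.~Gr\"afnitz and P.~Luo, {\em Scattering diagrams: polynomiality and the dense region}, arXiv preprint, 2023.
\bibitem[GP10]{GP10} M.~Gross and R.~Pandharipande, {\em Quivers, curves, and the tropical vertex}, Port. Math. 67 (2010).
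\bibitem[GPS10]{GPS10} M.~Gross, R.~Pandharipande, and B.~Siebert, {\em The tropical vertex}, Duke Math. J. 153 (2010).
\bibitem[Kac80]{Kac80} V.~G.~Kac, {\em Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).
\bibitem[KS06]{KS06} M.~Kontsevich and Y.~Soibelman, {\em Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. 244, 2006.
\bibitem[MNS98]{MNS98} A.~Mikhailov, N.~Nekrasov, and S.~Sethi, {\em Geometric realizations of BPS states in $N=2$ theories}, Nuclear Phys. B 531 (1998).
\bibitem[MR19]{MR19} S.~Meinhardt and M.~Reineke, {\em Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
\bibitem[MS24]{MS24} D.~McDuff and K.~Siegel, {\em Sesquicuspidal curves, scattering diagrams, and symplectic nonsqueezing}, arXiv preprint, 2024.
\bibitem[MSh23]{MSh23} G.~Mikhalkin and M.~Shkolnikov, {\em Wave fronts and caustics in the tropical plane}, arXiv preprint, 2023.
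\bibitem[Nak23]{Nak23} T.~Nakanishi, {\em Cluster algebras and scattering diagrams}, MSJ Memoirs 41, 2023.
\bibitem[Rei10]{Rei10} M.~Reineke, {\em Poisson automorphisms and quiver moduli}, J. Inst. Math. Jussieu 9 (2010).
\bibitem[Sch92]{Sch92} A.~Schofield, {\em General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\end{thebibliography}
\end{document}
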